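# The constrained maximum of the multi-peripheral amplitude and the power law for the cross-section with all interference contributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the constrained maximum problem for the multi-peripheral "comb" amplitude without approximations. At every multiplicity and every energy above threshold the global maximum is unique and non-degenerate, and all virtualities at this point strictly decrease with energy. We find the asymptotic form of the maximum point, which corrects the formulas of the equal-denominators approximation. We then bound the sum of all $n!$ interference contributions by a single modified ladder. This allows us to prove that the full inelastic cross-section of the model behaves as $s^{\gamma-2+o(1)}$ at every coupling $\lambda$. At strong coupling $\gamma$ grows as $\lambda^{2/3}$, with a coefficient determined to about ten percent, whereas the ladder exponent grows no faster than $\lambda^{1/2}$.

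## I. Introduction

In the multi-peripheral model [1], protons with four-momenta $P_1,P_2$ turn into protons $P_3,P_4$ and $n\ge1$ pions $p_1,\dots,p_n$, emitted in succession from an exchanged pion line. We set the pion mass to unity and denote the proton mass by $M\ge1$. Apart from coupling constants, this "comb" diagram equals

$$A=\prod_{j=0}^n\frac1{Z_j},\qquad Z_j=1+v_j,\qquad v_j=-q_j^2,\qquad q_j=P_1-P_3-\sum_{i\le j}p_i. \tag{1}$$

The pions are identical, so the full amplitude is the sum $\mathcal A=\sum_\pi A_\pi$ over their $n!$ orderings. With $\sqrt s=2M\cosh(Y/2)$, the partial cross-section is

$$\sigma_n=\frac{g^4\lambda^{2n}}{4M^2\sinh Y\;n!}\int d\Phi_{n+2}\;\mathcal A^2, \tag{2}$$

where $d\Phi_{n+2}$ is the invariant phase volume, and $g,\lambda$ are the proton–pion and three-pion couplings. We write $\sigma=\sum_{n\ge1}\sigma_n$. Two features make Eq. (2) difficult: the conservation laws couple all the integrations, and the number of interference terms grows factorially.

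Sharf et al. [2] proposed to apply Laplace's method. Using symmetry arguments, numerical maximization and an approximation of equal denominators, they found a maximum of $A$ with nearly equidistant rapidities, and with virtualities $v_j$ that fall as the energy rises. Later papers [3–6] treated the interference terms in the Gaussian approximation. In [3] it was argued that their sum does not give a power dependence on energy.

For the ladder alone, where $\mathcal A^2/n!$ is replaced by $A^2$, the power law is classical [1,7–9]. Each crossed term is majorized by the ladder [10], but summing that estimate costs a factor $n!$. We know of no earlier proof of a power law for the complete sum.

The goal of this paper is to treat both problems rigorously. Sections II–IV solve the maximum problem by reducing it to a convex one. Sections V–VII prove that for every $\Lambda=\lambda^2/16\pi^2>0$ there is a finite $\gamma(\Lambda)>0$, independent of $g$ and $M$, such that

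$$\lim_{s\to\infty}\frac{\ln\sigma(s)}{\ln s}=\gamma(\Lambda)-2. \tag{3}$$

At weak coupling $\gamma=\Lambda+O(\Lambda^2)$, and at strong coupling

$$1.07<\liminf_{\Lambda\to\infty}\frac{\gamma}{\Lambda^{1/3}}\le\limsup_{\Lambda\to\infty}\frac{\gamma}{\Lambda^{1/3}}<1.20. \tag{4}$$

## II. Description of the physical region by a single equation

Let $p^\pm=p^0\pm p_\parallel$ in the c.m.s., so that $P_1^\pm=P_2^\mp=Me^{\pm Y/2}$. Put $a_j=q_j^+$, $b_j=-q_j^-$ and $k_j=\vec q_{j\perp}$.

Each of $P_1-q_j$ and $P_2+q_j$ is the momentum of a group of particles containing a proton. Hence $P_1q_j\le0\le P_2q_j$, that is, $a_j\le b_je^Y$ and $b_j\le a_je^Y$. At least one inequality is strict, because one group also contains a pion. Therefore $a_j,b_j>0$, and we can write

$$a_j=\rho_je^{\theta_j},\qquad b_j=\rho_je^{-\theta_j},\qquad \rho_j=e^{u_j},\qquad v_j=\rho_j^2+k_j^2. \tag{5}$$

Denote $z_j=(u_j,k_j)$ and $m_j^2=1+|k_{j-1}-k_j|^2$. The mass shell condition for $p_j$ is $(a_{j-1}-a_j)(b_j-b_{j-1})=m_j^2$, with both factors positive. It is equivalent to

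$$\theta_{j-1}-\theta_j=d_j>0,\qquad \cosh d_j=\frac{m_j^2+\rho_{j-1}^2+\rho_j^2}{2\rho_{j-1}\rho_j}. \tag{6}$$

The mass shell conditions for $P_3$ and $P_4$ are

$$\frac Y2-\theta_0=h(z_0),\qquad \frac Y2+\theta_n=h(z_n),\qquad h(z)=\operatorname{arsinh}\frac{\rho^2+k^2}{2M\rho}. \tag{7}$$

Adding these relations, we get

$$F(z)\equiv h(z_0)+\sum_{j=1}^nd_j+h(z_n)=Y. \tag{8}$$

Conversely, every solution of Eq. (8) determines the $\theta_j$, and with them a physical final state. The protons have positive energies because $P_3^-,P_4^+>0$.

Thus the physical region is exactly the hypersurface $F=Y$ in $\mathbb R^{3n+3}$, and the minimum of $F$ is the threshold value $Y_n$. This decomposition into boosts is a longitudinal version of the variables of Bali, Chew and Pignotti [11].

## III. The exact solution of the constrained maximum problem

Let $f(u)$ be $F$ at zero transverse momenta, and let $W(u)=\sum_j\ln(1+e^{2u_j})$. At zero transverse momenta, $d_j$ is the distance between two points at heights $\rho_{j-1},\rho_j$ on neighbouring vertical lines of the hyperbolic half-plane. Such a distance is convex. Explicitly, its Hessian in $(u,u')=(u_{j-1},u_j)$ is (Appendix A)

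$$\frac1{\rho\rho'\sinh^3d}\begin{pmatrix}(\rho/\rho')\cosh d&-1\\-1&(\rho'/\rho)\cosh d\end{pmatrix}. \tag{9}$$

This matrix is positive definite. The functions $h(u)$ and $\ln(1+e^{2u})$ are convex as well.

For $\mu>0$ the Hessian $H$ of $W+\mu f$ is therefore positive definite and tridiagonal, with negative entries next to the diagonal. If its spectrum lies in $[c,C]$, the series $H^{-1}=C^{-1}\sum_l(1-H/C)^l$ gives

$$0<(H^{-1})_{ij}\le c^{-1}(1-c/C)^{|i-j|}. \tag{10}$$

Both $W$ and $f$ are positive. If some $u_j\to+\infty$, then $W\to\infty$; if some $u_j\to-\infty$, then $f\to\infty$. So $W+\mu f$ has exactly one critical point $u(\mu)$, its global minimum.

Put $Y(\mu)=f(u(\mu))$. Differentiating $\nabla W+\mu\nabla f=0$ and using Eq. (10), we obtain

$$\frac{du_j}{d\mu}=\frac1\mu\big(H^{-1}\nabla W\big)_j>0,\qquad \frac{dY}{d\mu}=-\frac1{\mu^2}\nabla W\cdot H^{-1}\nabla W<0. \tag{11}$$

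Comparison with the threshold configuration shows that $Y(\mu)\to Y_n$ as $\mu\to\infty$. As $\mu\to0$ we have $W(u(\mu))\to\inf W=0$, so all $\rho_j\to0$ and $Y(\mu)\to\infty$. Hence each energy above threshold corresponds to exactly one $\mu$.

Transverse momenta increase both $-\ln A$ and $F$. For any physical state at the energy $Y(\mu)$ we thus have

$$-\ln A+\mu Y\ \ge\ W(u)+\mu f(u)\ \ge\ W(u(\mu))+\mu Y, \tag{12}$$

with equality throughout only for $k=0$, $u=u(\mu)$.

At this point the Hessian of $-\ln A+\mu F$ consists of $H$ and a positive definite transverse block. The mixed derivatives vanish because the function is even in $k$. Since $\nabla F\ne0$, the Hessian of $-\ln A$ on the hypersurface is positive definite. We have proved the first result.

*For every $n\ge1$ and $\sqrt s>2M+n$, the amplitude $A$ has a unique global maximum in the physical region. The maximum is non-degenerate, and all transverse momenta vanish at it. Every virtuality $v_j$ at this point strictly decreases with $s$.*

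Also $d\ln A_{\max}/dY=\mu$, so $\ln A_{\max}$ is strictly increasing and strictly concave in $Y$. Uniqueness implies the reflection symmetry $v_j=v_{n-j}$.

Let $y_j$ be the pion rapidities, and put $\varphi_j=\theta_{j-1}-y_j$, $\psi_j=y_j-\theta_j$. Squaring $q_j=q_{j-1}-p_j$ and $q_{j-1}=q_j+p_j$ gives

$$\sinh\varphi_j=\frac{1+v_j-v_{j-1}}{2\rho_{j-1}},\qquad \sinh\psi_j=\frac{1+v_{j-1}-v_j}{2\rho_j}. \tag{13}$$

By Appendix A, the equations for the maximum point are

$$\tanh\psi_j+\tanh\varphi_{j+1}=\frac{2v_j}{\mu(1+v_j)}\quad(0<j<n),\qquad \tanh\varphi_1-h'(u_0)=\frac{2v_0}{\mu(1+v_0)}. \tag{14}$$

In particular $y_j-y_{j+1}=\psi_j+\varphi_{j+1}>0$, so the rapidities are strictly ordered.

To find how the virtuality varies along the comb, let $D_j=\partial(W+\mu f)/\partial u_j$ and define $\bar v=e^{2\bar u}$ by

$$\mu=\frac{\bar v\sqrt{1+4\bar v}}{1+\bar v}. \tag{15}$$

When all virtualities equal $v$, the interior components are $D_j=2v/(1+v)-2\mu/\sqrt{1+4v}$. They are negative for $v<\bar v$ and vanish at $v=\bar v$. At $v=\bar v$ the two end components equal $\beta=\bar v/(1+\bar v)+\mu h'(\bar u)>0$.

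Let $\bar H$ be the average of $H$ over the segment from $u(\mu)$ to $(\bar u,\dots,\bar u)$. It also obeys Eq. (10), and

$$\bar u-u_j=\beta\big[(\bar H^{-1})_{j0}+(\bar H^{-1})_{jn}\big]>0. \tag{16}$$

An interior $u_j$ cannot satisfy $u_{j-1}\ge u_j\le u_{j+1}$. Indeed, $D_j$ decreases in $u_{j\pm1}$, so this together with $u_j<\bar u$ would give $D_j<0$. Hence $u_{j-1}\ge u_j$ forces $u_j>u_{j+1}>\dots>u_n$. For $j\le n/2$ that contradicts the reflection symmetry. Therefore

$$v_0<v_1<\dots<v_{\lfloor n/2\rfloor}<\bar v. \tag{17}$$

## IV. The dependence of the maximum point on energy and multiplicity

First let $n$ be fixed and $s\to\infty$. Then all $v_j\to0$, the hyperbolic tangents in Eq. (14) tend to one, and $h'\to0$. Hence $v_j\sim\mu$ on interior lines, while $v_0=v_n\sim\mu/2$. Equation (8) gives $s/M^2\sim\prod_j(\rho_{j-1}\rho_j)^{-1}\sim2\mu^{-n}$. Consequently

$$\mu\sim\Big(\frac{2M^2}s\Big)^{1/n},\qquad -\ln A_{\max}\sim n\mu,\qquad y_j-y_{j+1}=\frac1n\ln\frac s{2M^2}+o(1). \tag{18}$$

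Now let $n\to\infty$ with $\mu$ in a compact subset of $(0,\infty)$. Since $v_1\ge v_0$, Eqs. (13) and (14) give

$$\frac{\mu}{\sqrt{1+4v_0}}\le2v_0+\frac{\mu\sqrt{v_0}}{2M},$$

which bounds $v_0$ away from zero. By Eq. (17), all $u_j$ lie in an interval independent of $n$. The constants in Eq. (10) can then be chosen independent of $n$, and Eq. (16) yields, for some $\varepsilon<1$,

$$v_j=\bar v+O\big(\varepsilon^{\min(j,n-j)}\big),\qquad y_j-y_{j+1}=\Delta+O\big(\varepsilon^{\min(j,n-j)}\big), \tag{19}$$

where $\bar v=1/(4\sinh^2(\Delta/2))$. Summation gives $Y=n\Delta+O(1)$.

The functions $Y(\mu)$ and $\Delta(\mu)$ are decreasing, and $\Delta$ takes all positive values. So these estimates hold whenever $Y/n$ stays in a compact subset of $(0,\infty)$. In that regime

$$\Delta=\frac Yn+O\Big(\frac1n\Big),\qquad \ln A_{\max}=-n\ln\Big(1+\frac1{4\sinh^2(Y/2n)}\Big)+O(1). \tag{20}$$

The rapidities thus form an arithmetic progression up to corrections that decay exponentially away from the ends of the comb.

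## V. The estimate of the sum of interference contributions

For each vertex introduce the momentum fractions

$$x_j^+=\frac{p_j^+}{a_{j-1}},\qquad x_j^-=\frac{p_j^-}{b_j},\qquad w_j=\sqrt{x_j^+x_j^-}. \tag{21}$$

They lie in $(0,1)$ and satisfy $(1-x_j^+)(1-x_j^-)=e^{-2d_j}$.

A permutation of the pions leaves $q_0$ and $q_n$ unchanged, and in the ordering $\pi$ we have $a_{j-1}=a_n+\sum_{i\ge j}p^+_{\pi(i)}$. We use the eikonal identity [12]

$$\sum_\pi\prod_{j=1}^n\frac{p^+_{\pi(j)}}{\sum_{i\ge j}p^+_{\pi(i)}}=1.$$

Its terms are the probabilities of drawing the pions in the order $\pi$, without replacement and with weights $p_i^+$. Since $a_n>0$, it implies $\sum_\pi\prod_jx_j^+\le1$. Reading the comb from the other end gives $\sum_\pi\prod_jx_j^-\le1$. By the Cauchy–Schwarz inequality,

$$\sum_\pi\prod_jw_j(\pi)\le1. \tag{22}$$

A second application of the same inequality gives, at every point of the physical region,

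$$\sum_\pi A_\pi^2\ \le\ \mathcal A^2\ \le\ \sum_\pi\frac{A_\pi^2}{\prod_jw_j(\pi)}. \tag{23}$$

*All interference contributions together are therefore bounded by one ladder with an extra factor $1/w_j$ on each rung.* In multi-Regge kinematics $w_j\to1$ for the rapidity-ordered comb, so nothing is lost there.

Equation (22) also bounds the maximum of the full amplitude. We have $w_j^{-2}\le a_{j-1}b_j$ and $a_0b_n<P_1^+P_2^-<s$. Hence $\prod_jw_j^{-1}\le\sqrt{s/A}$, and

$$A_{\max}\le\max\mathcal A\le\sqrt{sA_{\max}}. \tag{24}$$

## VI. The power law for the cross-section

Any "chain" $z=(z_0,\dots,z_n)$ defines the $q_j$ up to a longitudinal boost, so $A$ and $\mathcal A$ are functions of $z$. Substitute $d^4q_j=\rho_j^2\,du_j\,d\theta_j\,d^2k_j$ in Eq. (2) and integrate over the $\theta_j$. Each pion mass shell gives $(2\rho_{j-1}\rho_j\sinh d_j)^{-1}$, and each proton mass shell gives $(2M\rho\cosh h)^{-1}$. Using the permutation symmetry, we get

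$$\sigma_n=\frac{g^4G^ne^{-Y}}{16\pi^2M^4\sinh Y}\int d\nu\;\delta(F-Y)\,J\,A\mathcal A,\qquad d\nu=\frac{\prod_{j=0}^ndu_j\,d^2k_j}{\prod_{j=1}^n(1-e^{-2d_j})}. \tag{25}$$

Here $G=2\Lambda/\pi$, and $J=[(1+e^{-2h(z_0)})(1+e^{-2h(z_n)})]^{-1}$ lies between $1/4$ and $1$.

The same calculation without the proton mass shells gives $\prod d^4q_j\prod\delta_+(p_j^2-1)=b_0a_n\,d\nu\,d\theta$, where $\theta$ is the overall boost. Equivalently,

$$d\nu\,d\theta=\tfrac12\,d\ln b_0\;d\ln a_n\;d^2k_0\prod_{j=1}^n\tfrac12\,dy_j\,d^2p_{j\perp}. \tag{26}$$

In particular, $\nu$ is invariant under permutations of the pions.

We first remove the delta function. Integrating Eq. (2) at fixed $q_0$ leaves a non-negative function of $v_0$ and $s'=(P_2+q_0)^2$ only. The remaining measure is the Chew–Low measure [13], $\text{const}\cdot dv_0\,ds'/\sinh Y$. The calculation leading to Eq. (7), together with $\rho_0^2\le v_0$, shows that its domain is

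$$\operatorname{arsinh}\frac{\sqrt{v_0}}{2M}+\operatorname{arsinh}\frac{s'-M^2+v_0}{2M\sqrt{v_0}}\le Y. \tag{27}$$

This domain grows with $Y$, so $\sigma_n\sinh^2Y$ is non-decreasing. Put $U_n(Y)=G^{n+1}\int_{F\le Y}d\nu\,A\mathcal A$. Integrating Eq. (25) over $Y$, we find

$$C^{-1}\,U_n(Y)/Y\ \le\ \sigma_n\sinh^2Y\ \le\ C\,U_n(Y+1). \tag{28}$$

From here on, $C$ denotes constants independent of $n$ and $Y$. To prove Eq. (3) it suffices to show that $Y^{-1}\ln\sum_nU_n\to\gamma$.

For this purpose we modify the end terms of $F$ so that chains can be joined. Let

$$\ell(z)=\ln\frac{\sqrt2\,(1+\rho^2+k^2)}{\rho},\qquad \tilde F=\ell(z_0)+\sum_jd_j+\ell(z_n)=\ln\frac{2Z_0Z_n}{b_0a_n}. \tag{29}$$

From $e^d\le2\cosh d$ and $e^h\le1+2\sinh h$ we get $d_j\le\ell(z_{j-1})+\ell(z_j)$ and $h\le\ell+\ln2$. For $n\ge0$ define

$$N_n(Y)=G^{n+1}\int_{\tilde F\le Y}d\nu\;A\mathcal A, \tag{30}$$

with $A\mathcal A=Z_0^{-2}$ when $n=0$.

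Write two chains one after the other, with one new pion between them. Then $\tilde F$ is at most the sum of the two values, and $\nu$ is at least the product of the two measures. The factor $A$ is multiplicative. The sum $\mathcal A$ is at least the product of the two sums, because we may keep only the permutations acting within each chain. Therefore

$$N_{n+n'+1}(Y+Y')\ge N_n(Y)\,N_{n'}(Y'). \tag{31}$$

As in Fekete's lemma, we now define

$$\gamma(\Lambda)=\sup_{n\ge0,\;Y>0}\frac{\ln N_n(Y)}Y. \tag{32}$$

Iterating Eq. (31) has two consequences. First, $\liminf Y^{-1}\ln\sum_{n\ge1}N_n(Y)\ge\gamma$. Second, any bound $N_n(Y)\le Ce^{\kappa Y}$, valid for all $n$ and $Y$, implies $\gamma\le\kappa$.

In Section VII we show that $0<\gamma<\infty$. As a supremum of increasing affine functions of $\ln\Lambda$, the exponent $\gamma$ is non-decreasing and convex in $\ln\Lambda$, and hence continuous.

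Since $U_n(Y+2\ln2)\ge N_n(Y)$, the lower half of Eq. (3) follows. For the upper half, Appendix B shows that

$$U_n(Y)\le C(1+Y)^2\,N_n\big(Y+\ln[8M^2(n+2)^2]\big). \tag{33}$$

Applying Eq. (32) at another coupling $\Lambda'$, we obtain

$$U_n(Y)\le C(1+Y)^2\,(\Lambda/\Lambda')^{n+1}(n+2)^{2\gamma(\Lambda')}\,e^{\gamma(\Lambda')Y}. \tag{34}$$

For $\Lambda'>\Lambda$ the sum over $n$ converges, so $\limsup Y^{-1}\ln\sum_nU_n\le\gamma(\Lambda')$. Letting $\Lambda'\downarrow\Lambda$ proves Eq. (3).

The same argument with $A\mathcal A$ replaced by $A^2$ gives the ladder exponent $\gamma_{\rm lad}$.

## VII. The dependence of the exponent on the coupling constant

Both $\nu$ and $\tilde F$ are permutation invariant. Hence Eq. (23) gives, for any $\kappa>0$,

$$N_n(Y)\le e^{\kappa Y}G^{n+1}\int d\nu\;e^{-\kappa\tilde F}\frac{A^2}{\prod_jw_j}. \tag{35}$$

If we fix the boost by $\theta_0=0$, Eq. (26) becomes

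$$d\nu=\frac{a_0}{a_n}\,du_0\,d^2k_0\prod_j\tfrac12\,dy_j\,d^2p_{j\perp},\qquad \frac{a_0}{a_n}=\prod_j\frac1{1-x_j^+}. \tag{36}$$

We use $Z_n^{-2}e^{-\kappa\ell(z_n)}\le1$ and $Z_{j-1}^{-2}\le\rho_{j-1}^{-4}$, and integrate over $p_n,p_{n-1},\dots,p_1$ in turn. After the azimuthal integration, with $\rho=\rho_{j-1}$,

$$\tfrac G2\,dy\,d^2p_\perp\ \to\ \Lambda\,dp^+dp^-=\frac{\Lambda\rho^2\,dx^+dx^-}{(1-x^-)^2}.$$

The condition $m_j\ge1$ reads $\rho^2w^2\ge1-x^-$. Each pion therefore contributes at most the supremum over $\rho$ of

$$\mathcal R=\Lambda\int_{\rho^2w^2\ge1-x^-}\frac{dx^+dx^-}{\rho^2w}\,(1-x^+)^{\kappa/2-1}(1-x^-)^{\kappa/2-2}. \tag{37}$$

Put $x^\pm=we^{\pm\eta}$ and $\kappa=l+6$ with $l>0$. At fixed $\eta$ the constraint is $w\ge w_0$, where $\rho^2w_0^2=1-w_0e^{-\eta}$. In this range $\rho^{-2}\le w_0^2/(1-x^-)$. Using $1-x\le e^{-x}$, and then $t^2e^{-t}\le4e^{-2}$, we get

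$$\mathcal R\le2\Lambda\int d\eta\;w_0^2\int_{w_0}^\infty dw\,e^{-lw\cosh\eta}\le\frac{8\Lambda}{e^2l^3}\int\frac{d\eta}{\cosh^3\eta}=\frac{4\pi\Lambda}{e^2l^3}.$$

The last integration, $\int du_0\,d^2k_0\,e^{-\kappa\ell(z_0)}$, converges. Choosing $l$ so that $\mathcal R\le1$, we obtain for every coupling

$$\gamma\le\Big(\frac{4\pi}{e^2}\Big)^{1/3}\Lambda^{1/3}+6,\qquad \Big(\frac{4\pi}{e^2}\Big)^{1/3}=1.19\ldots \tag{38}$$

For the ladder the factor $1/w$ is absent. The bound $\rho^{-2}\le x^+x^-/(1-x^-)$ then gives $\mathcal R\le16\Lambda/l^4$, so

$$\gamma_{\rm lad}\le2\Lambda^{1/4}+6. \tag{39}$$

Appendix C proves the lower bound

$$\liminf_{\Lambda\to\infty}\frac\gamma{\Lambda^{1/3}}\ge\frac32\Big[2\big(K_1(1)^2-K_0(1)^2\big)\Big]^{1/3}=1.07\ldots, \tag{40}$$

where $K_0(1)=0.4210\ldots$ and $K_1(1)=0.6019\ldots$ are values of the modified Bessel functions. Equations (38) and (40) prove Eq. (4).

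Appendix D proves that $\gamma>0$ at every coupling, and that

$$\gamma=\Lambda+O(\Lambda^2)\qquad(\Lambda\to0). \tag{41}$$

A positive convex function of $\ln\Lambda$ that tends to zero as $\Lambda\to0$ is strictly increasing. So $\gamma(\Lambda)$ increases strictly from $0$ to $\infty$.

## VIII. Discussion and conclusions

The qualitative picture of the maximum point found in [2] is now established at every multiplicity and energy. The analytic formulas of [2], however, need correction. At fixed $n$ and high energy they give a rapidity step $\ln(s/M^2)/(n+1)$, a central virtuality $(M^2/s)^{1/(n+1)}$, and an end virtuality equal to the square of the central one. By Eq. (18), the correct power is $1/n$, and the end virtuality is one half of the central one. The proportionality of the step to $1/n$ that was observed numerically in [2] agrees with Eq. (18).

The suggestion of [3] that the interference terms destroy the power law does not hold asymptotically. Equation (3) has the Regge form with intercept $\alpha=\gamma-1$. There is exactly one coupling $\Lambda_c$ at which $\gamma=2$. Below it the cross-section falls as a power of $s$. Above it the cross-section rises as a power and eventually exceeds the Froissart bound. Logarithmic growth is possible in this model at most at $\Lambda_c$.

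We can also see what becomes of the reduction of virtualities. Apply Eq. (34) with $\Lambda'=\Lambda/2$ and with $\Lambda'=2\Lambda$. For suitable constants $c_1,c_2>0$, the multiplicities outside $c_1Y\le n\le c_2Y$ then give a vanishing fraction of $\sigma$. Inside this range, by Section IV, all virtualities at the maximum point stay between two positive constants. The reduction of virtualities to zero at fixed $n$ thus does not occur at the multiplicities that build up the cross-section.

On the other hand, the emphasis of [3–6] on the interference terms is justified. At weak coupling Eq. (41) reproduces the known ladder intercept $\alpha\approx-1+\Lambda$ [7]. At strong coupling the ladder intercept grows as $\Lambda^{1/4}$ [8,9], a regime in which equal rapidity spacing has also been used [14]. With all interference terms the growth is $\Lambda^{1/3}$. By Eqs. (39) and (40), at large enough coupling the ladder's share of the cross-section vanishes as a power of $s$.

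Several questions remain open. We have not determined whether the singularity at angular momentum $\alpha$ is a simple pole, nor the exact coefficient in Eq. (4). Non-degeneracy of the maximum makes the Gaussian approximation well defined, but we have not estimated its error, and our proofs do not use it. All results refer to the model of Eqs. (1) and (2), without other tree diagrams or loop corrections.

## Appendix A: Calculation of the derivatives of $d$

At zero transverse momenta write $\cosh d=c+E$, where $c=\cosh(u-u')$ and $E=\tfrac12e^{-u-u'}$. Let $S=\sinh(u-u')$. Then

$$d_u\sinh d=S-E,\qquad d_{u'}\sinh d=-S-E.$$

The first relation reads $d_u=-(1+\rho'^2-\rho^2)/(2\rho\rho'\sinh d)$. Moreover, $(2\rho\rho'\sinh d)^2=(1+\rho'^2-\rho^2)^2+4\rho^2$. Comparing with Eq. (13), we get $d_u=-\tanh\varphi$. In the same way $d_{u'}=-\tanh\psi$.

Differentiating again,

$$d_{uu}\sinh^3d=\cosh d\,\big[\sinh^2d-(S-E)^2\big]=2E\,e^{u-u'}\cosh d,$$

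$$d_{uu'}\sinh^3d=(E-c)\sinh^2d-(E^2-S^2)\cosh d=-2E.$$

Since $2E=1/(\rho\rho')$, this is Eq. (9).

## Appendix B: The proof of Eq. (33) from Section VI

Fix the boost by $\sum p_j^+=\sum p_j^-$. Both sums are then at least one, so $a_0,b_n\ge1$. By Eq. (26), $\nu$ is the product of $d\ln b_0\,d\ln a_n$ and a measure on $(p_1,\dots,p_n,k_0)$. We hold the latter variables fixed.

Take a chain with $F\le Y$ and attach its protons. Put $X=P_1^+$ and $X'=P_2^-$, so that $XX'=M^2e^F$. The proton mass shell conditions are

$$X=a_0+\frac{k_0^2}{b_0}+\frac{M^2a_0}{b_0X},\qquad X'=b_n+\frac{k_n^2}{a_n}+\frac{M^2b_n}{a_nX'}.$$

Hence $1\le X,X'\le M^2e^Y$, and both $b_0$ and $a_n$ lie in $[M^{-2}e^{-2Y},\,M^2e^Y]$. The allowed set of $(\ln b_0,\ln a_n)$ has area at most $C(1+Y)^2$.

For any allowed point put

$$\hat b=b_0+\frac1{(n+1)a_0},\qquad \hat a=a_n+\frac1{(n+1)b_n}.$$

Replace $(b_0,a_n)$ by any $(b',a')$ in the box $[\hat b/2,\hat b]\times[\hat a/2,\hat a]$. Every line in every ordering has $a\le a_0$ and $b\le b_n$, so its denominator increases by at most $3/(n+1)$. Thus the new value of $A\mathcal A$ is at least $e^{-6}$ times the old one.

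For the new chain,

$$\frac{Z_0'}{b'}\le a_0+1+2(n+1)a_0+\frac{2k_0^2}{b_0}\le(2n+4)X,$$

and likewise $Z_n'/a'\le(2n+4)X'$. By Eq. (29), the whole box lies in the region $\tilde F\le Y+\ln[8M^2(n+2)^2]$.

The box has logarithmic area $(\ln2)^2$. So the supremum of $A\mathcal A$ over the allowed set is at most $e^6(\ln2)^{-2}$ times its integral over that region. Multiplying by the area of the allowed set and integrating over the fixed variables gives Eq. (33).

## Appendix C: The proof of Eq. (40) from Section VII

Fix a cutoff $R$, and let $m_\perp^2=1+p_\perp^2$. On $|\eta|,|p_\perp|\le R$ consider the probability density

$$\Pi(\eta,p_\perp)=C_R^{-1}K_0(m_\perp)\,e^{-m_\perp\cosh\eta}.$$

Let $\tau$ be the mean of $m_\perp\cosh\eta$, and let $B_R=\int_{|p_\perp|\le R}K_0(m_\perp)^2\,d^2p_\perp$. As $R\to\infty$,

$$B_R\to B=\pi\big(K_1(1)^2-K_0(1)^2\big),\qquad C_R\to2B.$$

Define

$$r^3=\frac{GC_R^2e^{2\tau-4}}{2\tau B_R},\qquad n=\lfloor r^{3/2}\rfloor,\qquad T=\frac{n\tau}r,$$

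and let $\Lambda\to\infty$ at fixed $R$.

We construct a random chain with $\theta_0=0$, $r\le\rho_0\le r+1$ and $|k_0|\le1$. Draw the pairs $(\eta_j,p_{j\perp})$ independently from $\Pi$, and set $y_j=\theta_{j-1}+\eta_j$. This change of variables has unit Jacobian, and

$$a_j=a_{j-1}\Big(1-\frac{m_je^{\eta_j}}{\rho_{j-1}}\Big),\qquad b_j=b_{j-1}\Big(1+\frac{m_je^{-\eta_j}}{\rho_{j-1}}\Big).$$

As long as $\rho_{j-1}\ge r/2$, it follows that

$$\rho_j=\rho_{j-1}-m_j\sinh\eta_j+O(r^{-1}),\qquad d_j=\frac{m_j\cosh\eta_j}{\rho_{j-1}}+O(r^{-2}).$$

The variables $m_j\sinh\eta_j$ and $p_{j\perp}$ are bounded and have zero mean. By Kolmogorov's maximal inequality, all their partial sums are at most $r^{4/5}$ in modulus with probability $1-o(1)$. The accumulated error in $\rho_j$ is $O(r^{1/2})$. By induction, $\rho_j=r(1+o(1))$ and $k_j=o(r)$ uniformly in $j$.

By the law of large numbers, also $\sum m_j\cosh\eta_j=n\tau(1+o(1))$ with probability $1-o(1)$. The end terms $\ell=O(\ln r)$ are negligible compared with $T$. Hence there is a non-random $T'=T(1+o(1))$ such that, on the intersection of these events,

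$$\tilde F\le T',\qquad R-T'\le y_j\le R,\qquad A=r^{-2n}e^{o(n)}.$$

Let $\Phi=\prod_jK_0(m_j)$ on the set defined by the conditions on $z_0$, by $|p_{j\perp}|\le R$, and by the first two conditions above. Let $\Phi=0$ elsewhere. This function is permutation invariant, so $\int\mathcal A\Phi\,d\nu=n!\int A\Phi\,d\nu$. The Cauchy–Schwarz inequality gives

$$N_n(T')=\frac{G^{n+1}}{n!}\int_{\tilde F\le T'}\mathcal A^2\,d\nu\ \ge\ G^{n+1}\,n!\;\frac{\big(\int A\Phi\,d\nu\big)^2}{\int\Phi^2\,d\nu}.$$

On the support of $\Phi$ we have $1\le a_0/a_n\le e^{\tilde F}\le e^{o(n)}$. We use Eq. (36) and $K_0(m_j)=C_Re^{m_j\cosh\eta_j}\,\Pi(\eta_j,p_{j\perp})$. Restricting the numerator to the event just constructed, we get

$$\int A\Phi\,d\nu\ge e^{o(n)}\Big(\frac{C_Re^\tau}{2r^2}\Big)^n,\qquad \int\Phi^2\,d\nu\le e^{o(n)}\Big(\frac{TB_R}2\Big)^n.$$

With $n!\ge(n/e)^n$ this yields

$$N_n(T')\ge e^{o(n)}\Big(\frac{GC_R^2e^{2\tau-1}}{2\tau B_Rr^3}\Big)^n=e^{3n+o(n)}.$$

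By Eq. (32), $\gamma\ge(3r/\tau)(1+o(1))$. Finally, $e^{\tau/2-1}\ge\tau/2$ implies $(r/\tau)^3\ge GC_R^2/(32B_R)$. As $R\to\infty$ the right-hand side tends to $GB/8$. Since $GB=2\Lambda\big(K_1(1)^2-K_0(1)^2\big)$, this proves Eq. (40).

## Appendix D: The proof of Eq. (41) from Section VII

We begin with the lower bound. Equation (32) gives $\gamma\ge0$, since $N_0(Y)$ is non-decreasing and eventually positive. For $\kappa>\gamma$ it also gives

$$G^{n+1}\int d\nu\,A\mathcal A\,e^{-\kappa\tilde F}=\kappa\int_0^\infty e^{-\kappa Y}N_n(Y)\,dY\le\frac\kappa{\kappa-\gamma}.$$

We have $\mathcal A\ge A$, $d\nu\ge\prod du_j\,d^2k_j$ and $\tilde F\le2\sum_j\ell(z_j)$. So the left-hand side is at least $\Theta(\kappa)^{n+1}$, where

$$\Theta(\kappa)=G\int du\,d^2k\;Z^{-2}e^{-2\kappa\ell}=\frac{\Lambda\,\Gamma(\kappa)\Gamma(1+\kappa)}{2^\kappa\,\Gamma(2+2\kappa)}=\frac\Lambda\kappa\big(1+O(\kappa)\big).$$

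Since $n$ is arbitrary, $\Theta(\kappa)\le1$ for all $\kappa>\gamma$. Hence $\gamma>0$ at every coupling, and $\gamma\ge\Lambda-O(\Lambda^2)$.

For the upper bound, write the right-hand side of Eq. (35) as $Ge^{\kappa Y}\langle\chi,\mathcal K^n\chi\rangle$ in $L^2(du\,d^2k)$, with

$$\chi=\frac{e^{-\kappa\ell}}Z\in L^2,\qquad \mathcal K(z,z')=\frac{G\,e^{-\kappa d}}{ZZ'\,(1-e^{-2d})\,w}.$$

Let $m_\perp^2=1+|k-k'|^2$. Equation (6) implies

$$\sinh d\ge\frac{m_\perp}{\min(\rho,\rho')},\qquad w^{-2}=\frac{\rho\rho'e^d}{m_\perp^2}\le1+\frac{\rho^2+\rho'^2}{m_\perp^2},\qquad e^{-d}\le2\min(1,\rho)\min(1,\rho').$$

Since $(1-e^{-2d})^{-1}\le\coth d$, the first two relations give

$$\frac1{(1-e^{-2d})^2\,w^2}\le\Big(1+\frac{2\rho^2}{m_\perp^2}\Big)\Big(1+\frac{2\rho'^2}{m_\perp^2}\Big).$$

We expand this product in the Hilbert–Schmidt integral $\iint\mathcal K^2$. Apart from the factor $4^\kappa G^2$, the leading term is $I_\kappa^2$, where

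$$I_\kappa=\int du\,d^2k\;Z^{-2}\min(1,\rho)^{2\kappa}\le\frac\pi2\Big(\frac1\kappa+1\Big).$$

For the other terms we use the transverse norms

$$\|Z^{-2}\|_2=\sqrt{\pi/3}\,(1+\rho^2)^{-3/2},\qquad \|m_\perp^{-2}\|_2=\sqrt\pi,\qquad \|m_\perp^{-4}\|_1=\pi,$$

and the integral $\int du\,\rho^2(1+\rho^2)^{-3/2}=1$. By the Cauchy–Schwarz inequality, each of the two middle terms is at most $2\pi I_\kappa$. By Young's inequality, the last term is at most $4\pi^2$. Therefore

$$\|\mathcal K\|\le2^\kappa G\,(I_\kappa+2\pi)\le2^\kappa\Lambda\Big(\frac1\kappa+5\Big).$$

For small $\Lambda$ the right-hand side is below one at $\kappa=\Lambda+6\Lambda^2$. Then $N_n(Y)\le Ce^{\kappa Y}$ for all $n$ and $Y$, and so $\gamma\le\Lambda+6\Lambda^2$.
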